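\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\RC}{\ensuremath{\mathcal{RC}}}
\newcommand{\Kay}{\mathcal K}
\newcommand{\Em}{\mathcal M}
\newcommand{\Real}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\subs}{\subseteq}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\al}{\alpha}
\renewcommand{\phi}{\varphi}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem*{twmain}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[tw]{Remark}

\title{A short proof of the dichotomy for\\ compact spaces generated by retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Kubi\'s: a compact space built
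from metric compacta by means of continuous images and limits of continuous inverse
sequences of retractions either is Corson compact or contains $\omega_1+1$. The
induction is carried by a one-sided separation property of closed sets, and its step
consists of the tube lemma followed by taking a pre-image and an image. Neither a
characterization of Corson compacta nor their stability under continuous images is
assumed.
\end{abstract}

\section{Introduction}

Start with the metric compacta and close this class under two operations: taking
continuous images, and taking limits of continuous inverse sequences of retractions.
The result is the class \RC\ of Kubi\'s \cite{K}. It enlarges the class $\mathcal R$ of
Burke, Kubi\'s and Todor\v cevi\'c \cite{BKT}, for which only the second operation is
allowed. Recall that a compact space is \emph{Corson} if, for some set $\Gamma$, it
embeds into
$$\Sigma(\Gamma)=\{x\in\Real^\Gamma\colon x(\gamma)\ne0\text{ for only countably many }\gamma\}.$$
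(Using $[0,1]$ in place of $\Real$ gives the same class.) Our subject is the following
result.

\begin{twmain}[{\cite[Theorem 4.3]{K}}]
A space in \RC\ which contains no copy of $\omega_1+1$ is Corson compact.
\end{twmain}

For Valdivia compacta this is due to Deville and Godefroy \cite{DG}, and for their
continuous images to Kalenda \cite{Ka}. It includes the theorem of Gul'ko \cite{Gu} and
of Michael and Rudin \cite{MR} that continuous images of Corson compacta are Corson.
C\'uth \cite{Cu} used it to characterize Corson compacta by retractional skeletons. He
quotes it from the monograph \cite[Theorem 19.22]{KKL}, whose text we have not been
able to consult.

The argument in \cite{K} rests on a theorem of Bandlow \cite{Ba}: a compact space $X$
is Corson if and only if $C(X)\cap M$ separates the points of $\cl(X\cap M)$ for a
closed unbounded set of countable elementary substructures $M$. To verify this
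condition, one passes to a countable inverse sequence of closures of traces of $M$,
builds a base for a continuous image of its limit, and then has to relate that base to
open sets belonging to $M$.

We use a different induction hypothesis: given disjoint closed sets $A$ and $B$, a
\emph{single} closed set from $M$ contains $A\cap M$ and misses $B\cap M$. Such a set
can be pulled back along one map and pushed forward along another, with no disjointness
or openness to be preserved. This reduces the inductive step to
Lemma~\ref{key}, in which no bases, quotients or auxiliary inverse sequences occur, and
not even retractions. The hypothesis holds for substructures of every cardinality, so
the embedding into a $\Sigma$-product can then be written down directly
(Proposition~\ref{embed}), and Bandlow's theorem is not needed. The proof also avoids a
difficulty in the original case distinction, see Remark~\ref{gap}.

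The simplification lies in this choice of hypothesis and in Lemma~\ref{key}. The other
ingredients are adapted from earlier work. Our separation property is a variant of
Bandlow's condition. Images of closed sets from $M$ are used by Bonnet, Kubi\'s and
Todor\v cevi\'c \cite[Section 2.1]{BoKT}, following \cite{Ba}, to show that his
condition passes to continuous images. The retractions onto $\cl(X\cap M)$ and the
induction along a chain of substructures come from the same sources, and taking
differences of consecutive retractions is a device going back to Amir and Lindenstrauss
\cite{AL}. Lemma~\ref{deform} is a jointly continuous form of
\cite[Lemmas 3.1--3.3]{KM}, and Lemma~\ref{ordinal} is the usual way of finding a copy
of $\omega_1+1$, as in \cite{K}. All of these are proved below.

\section{Preliminaries}

Spaces are Hausdorff and maps are continuous. Ordinals carry the order topology. Given
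a map $h$ on $(\kappa+1)\times Y$, we write $h_\al(y)=h(\al,y)$.

\subsection{Inverse sequences}

Let $\langle Y_\al,\pi^\beta_\al,\kappa\rangle$ be an inverse sequence of compact
spaces. It is a \emph{sequence of retractions} if every bonding map has a continuous
right inverse. It is \emph{continuous} if, for each limit ordinal $\beta<\kappa$, the
maps $\pi^\beta_\al$ identify $Y_\beta$ with the limit of the preceding terms. We always
take $\kappa$ to be a limit ordinal, since otherwise the limit is the last term.

\begin{lm}\label{deform}
Let $Y$ be the limit of a continuous inverse sequence of retractions
$\langle Y_\al,\pi^\beta_\al,\kappa\rangle$. Then there is a map
$r\colon(\kappa+1)\times Y\to Y$ such that $r_\kappa=\id_Y$ and $r_\al[Y]$ is
homeomorphic to $Y_\al$ for every $\al<\kappa$.
\end{lm}

\begin{proof}
Put $Y_\kappa=Y$, let $\pi_\beta=\pi^\kappa_\beta$ be the projections, which are onto,
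and let $s_\beta$ be a right inverse of $\pi^{\beta+1}_\beta$. The point $r(\al,y)$ will
be the thread which follows $y$ up to level $\al$ and the maps $s_\beta$ afterwards.
Formally, define $c_\beta\colon(\kappa+1)\times Y\to Y_\beta$ for $\beta\loe\kappa$ by
$$c_0(\al,y)=\pi_0(y),\qquad
c_{\beta+1}(\al,y)=\begin{cases}\pi_{\beta+1}(y)&\text{if }\al>\beta,\\
s_\beta(c_\beta(\al,y))&\text{if }\al\loe\beta,\end{cases}$$
and, for limit $\beta$, as the limit of the maps $c_\gamma$, $\gamma<\beta$. The two
cases are clopen, so by induction $c_\beta$ is continuous. The same induction shows that
$\pi^\beta_\gamma c_\beta=c_\gamma$ for $\gamma<\beta$, that
$c_\beta(\al,y)=\pi_\beta(y)$ for $\al\goe\beta$, and that $c_\beta(\al,y)$ depends only
on $\al$ and $\pi_\al(y)$. Let $r=c_\kappa$. Then $\pi_\al r_\al=\pi_\al$, and
$r_\al(y)$ is determined by $\pi_\al(y)$. Hence $r_\kappa=\id_Y$ and $\pi_\al$ maps
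$r_\al[Y]$ bijectively onto $Y_\al$.
\end{proof}

The absence of $\omega_1+1$ will be used only through the next statement.

\begin{lm}\label{ordinal}
Assume $X$ contains no copy of $\omega_1+1$, $\cf\kappa>\omega$ and
$\phi\colon\kappa+1\to X$ is a map. Then $\phi(\al)=\phi(\kappa)$ for cofinally many
$\al<\kappa$.
\end{lm}

\begin{proof}
Suppose $\al_0<\kappa$ and $\phi(\al)\ne\phi(\kappa)$ whenever $\al_0\loe\al<\kappa$.
For such $\al$ the closed set $\phi^{-1}(\phi(\al))$ has a greatest element
$\al^*<\kappa$. Define $\al_\xi$ for $\xi\loe\omega_1$ by $\al_{\xi+1}=\al_\xi^*+1$,
taking suprema at limit steps. This is possible because $\cf\kappa>\omega$ keeps
$\al_\xi$ below $\kappa$ for $\xi<\omega_1$. Then $\xi\mapsto\phi(\al_\xi)$ is a
continuous injection of $\omega_1+1$ into $X$, a contradiction.
\end{proof}

\subsection{Elementary substructures}

We write $M\preceq H(\chi)$ if $M$ is an elementary substructure, of any cardinality, of
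the sets of hereditary cardinality $<\chi$, where $\chi$ is regular and uncountable.
When a space is said to belong to $M$, so does its topology. Only the following standard
facts are needed (see \cite{Dow}). Sets definable in $H(\chi)$ from elements of $M$
belong to $M$. A nonempty set in $M$ has an element in $M$. A countable set in $M$ is
contained in $M$. Finally, if $p\in M$ and $|M|=\lambda>\aleph_0$, then $M$ is the union
of a continuous increasing chain $\{M_\al\}_{\al<\lambda}$ with
$p\in M_\al\preceq H(\chi)$ and $|M_\al|<\lambda$.

\section{Main results}

\subsection{Tame spaces}

Call a compact space $X$ \emph{tame} if there is a set $p$, a \emph{witness}, such that
the following holds whenever $p\in M\preceq H(\chi)$:
\begin{enumerate}
\item[(S)] for all disjoint closed $A,B\subs X$ there is a closed $F\subs X$ such that
$$F\in M,\qquad A\cap M\subs F,\qquad B\cap F\cap M=\emptyset.$$
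\end{enumerate}
The sets $A$ and $B$ need not belong to $M$. A tuple with a witness among its entries
is again a witness, so we may require $M$ to contain any finitely many given objects.

Metric compacta are tame. Indeed, take as a witness a countable base closed under
finite unions. This base is contained in $M$, and it has a member $U$ with
$B\subs U\subs X\setminus A$. Put $F=X\setminus U$.

\begin{lm}\label{key}
Let $X,Y$ be compact spaces, $\kappa$ a limit ordinal, and
$h\colon(\kappa+1)\times Y\to X$ a map with $h_\kappa[Y]=X$. If $X$ contains no copy of
$\omega_1+1$ and $h_\al[Y]$ is tame for every $\al<\kappa$, then $X$ is tame.
\end{lm}

\begin{proof}
Choose a witness $p_\al$ for each $h_\al[Y]$, and let $M\preceq H(\chi)$ contain $X$,
$Y$, $\kappa$, $h$ and $\langle p_\al\colon\al<\kappa\rangle$. Put
$\delta=\sup(\kappa\cap M)$. Then
\begin{equation}\label{one}
h_\delta(y)=h_\kappa(y)\quad\text{for every }y\in Y\cap M.
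\end{equation}
Indeed, if $\cf\kappa=\omega$ then $\delta=\kappa$. Otherwise the set
$Z=\{\al<\kappa\colon h_\al(y)=h_\kappa(y)\}$, which belongs to $M$, is cofinal in
$\kappa$ by Lemma~\ref{ordinal}. So $Z\cap M$ is cofinal in $\delta$, and \eqref{one}
follows by continuity.

Let $A,B\subs X$ be closed and disjoint. By the tube lemma, for all $\al$ close enough
to $\delta$ the compact sets
$$A'=h_\al\bigl[h_\delta^{-1}[A]\bigr],\qquad B'=h_\al\bigl[h_\delta^{-1}[B]\bigr]$$
lie in prescribed disjoint neighborhoods of $A$ and $B$. Fix such an $\al$ in
$\kappa\cap M$. As $p_\al\in M$, there is a closed set $F'\in M$ with
$A'\cap M\subs F'$ and $B'\cap F'\cap M=\emptyset$. The set
$$F=h_\kappa\bigl[h_\al^{-1}[F']\bigr]$$
is closed and belongs to $M$. We check that it satisfies (S).

If $x\in A\cap M$, pick $y\in Y\cap M$ with $h_\kappa(y)=x$. By \eqref{one},
$h_\al(y)\in A'\cap M\subs F'$, so $x\in F$. If $x\in B\cap F\cap M$, pick
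$y\in Y\cap M$ with $h_\kappa(y)=x$ and $h_\al(y)\in F'$. By \eqref{one},
$h_\al(y)\in B'\cap F'\cap M$, which is impossible.
\end{proof}

\subsection{The embedding}

\begin{prop}\label{embed}
A tame space $X$ which contains no copy of $\omega_1+1$ is Corson compact.
\end{prop}

\begin{proof}
Fix a witness $p$ which includes $X$ and $C(X)$, fix $\chi$ with $p\in H(\chi)$, and let
$\Em=\{M\preceq H(\chi)\colon p\in M\}$. For $M\in\Em$ put $X_M=\cl(X\cap M)$ and let
$q_M\colon X\to\Real^{C(X)\cap M}$ be the evaluation map.

\medskip\noindent
\emph{Claim 1. The map $q_M$ takes $X_M$ homeomorphically onto $q_M[X]$.}

Let $x_0,x_1\in X_M$ be distinct. Choose disjoint open sets $U_i\ni x_i$ and closed
neighborhoods $A_i\subs U_i$ of $x_i$. Applying (S) to $A_i$ and $X\setminus U_i$, we
get closed sets $F_i\in M$ with $x_i\in\cl(A_i\cap M)\subs F_i$ and
$F_i\cap M\subs U_i$. The set $F_0\cap F_1\in M$ has no element in $M$, so it is empty.
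By Urysohn's lemma and elementarity, some $g\in C(X)\cap M$ separates $F_0$ from $F_1$.
Thus $q_M$ is one-to-one on $X_M$.

If $W$ is an open box given by finitely many rational intervals, then $q_M^{-1}[W]$
belongs to $M$, so it meets $M$ unless it is empty. Hence $q_M[X\cap M]$ is dense in
$q_M[X]$, and Claim~1 follows by compactness.

\medskip
We obtain a retraction $R_M=(q_M\restriction X_M)^{-1}q_M$ of $X$ onto $X_M$. The point
$R_M(x)$ is the only point of $X_M$ at which all functions from $C(X)\cap M$ take the
same values as at $x$. In particular, $R_MR_N=R_M=R_NR_M$ whenever $M\subs N$.

\medskip\noindent
\emph{Claim 2. The space $X_M$ is Corson for every $M\in\Em$.}

We use induction on $\lambda=|M|$. If $\lambda=\aleph_0$, Claim~1 embeds $X_M$ into
$\Real^\omega$. Otherwise take a continuous chain $\{M_\al\}_{\al\loe\lambda}$ in $\Em$
with $M_\lambda=M$ and $|M_\al|<\lambda$ for $\al<\lambda$. Write $X_\al=X_{M_\al}$ and
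$R_\al=R_{M_\al}$.

For each $x$ the function $\al\mapsto R_\al(x)$ is continuous on $\lambda+1$. Indeed,
let $\gamma\loe\lambda$ be a limit ordinal. The points $R_\al(x)$, $\al\loe\gamma$, lie
in $X_\gamma$, whose topology is generated by the functions $g\in C(X)\cap M_\gamma$.
Each such $g$ belongs to $M_\al$ for all large $\al<\gamma$, and then
$g(R_\al(x))=g(x)=g(R_\gamma(x))$.

Choose embeddings $e_\al\colon X_\al\to\Sigma(\Gamma_\al)$ for $\al<\lambda$. Define a
map $e\colon X_M\to\Real^{\Gamma_0}\times\prod_{\al<\lambda}\Real^{\Gamma_{\al+1}}$ by
$$e(x)=\Bigl\langle e_0R_0(x),\
\bigl\langle e_{\al+1}R_{\al+1}(x)-e_{\al+1}R_\al(x)\bigr\rangle_{\al<\lambda}\Bigr\rangle.$$
If $x\ne x'$ in $X_M$, there is a least $\beta\loe\lambda$ with
$R_\beta(x)\ne R_\beta(x')$. By continuity, $\beta$ is $0$ or a successor, so $e(x)$ and
$e(x')$ differ in the block $\Real^{\Gamma_\beta}$. Thus $e$ is an embedding.

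Each block of $e(x)$ has countable support, so it remains to see that
$J=\{\al<\lambda\colon R_{\al+1}(x)\ne R_\al(x)\}$ is countable. If it is not, let
$\gamma$ be the supremum of its first $\omega_1$ elements. Lemma~\ref{ordinal} gives
$\al<\gamma$ with $R_\al(x)=R_\gamma(x)$. For $\al\loe\beta\loe\gamma$ we then have
$$R_\beta(x)=R_\beta R_\gamma(x)=R_\beta R_\al(x)=R_\al(x).$$
So $J$ misses $[\al,\gamma)$, contrary to the choice of $\gamma$. This proves Claim~2.

\medskip
Finally, $M=H(\chi)$ belongs to $\Em$, and for it $X_M=X$.
\end{proof}

\subsection{The dichotomy}

\begin{tw}\label{main}
Every space in \RC\ is Corson compact or contains a copy of $\omega_1+1$.
\end{tw}

\begin{proof}
Let $\Kay$ be the class of compact spaces $Y$ such that every continuous image of $Y$
containing no copy of $\omega_1+1$ is tame. Clearly $\Kay$ is closed under continuous
images. It contains the metric compacta, since their images are metrizable.

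Let $Y$ be the limit of a continuous inverse sequence of retractions with terms
$Y_\al\in\Kay$, and let $f$ map $Y$ onto a space $X$ with no copy of $\omega_1+1$. Put
$h=fr$, where $r$ is given by Lemma~\ref{deform}. For $\al<\kappa$ the space
$h_\al[Y]\subs X$ is a continuous image of $Y_\al$, hence it is tame. By
Lemma~\ref{key}, $X$ is tame. Thus $Y\in\Kay$.

It follows that $\RC\subs\Kay$. So a space in \RC\ with no copy of $\omega_1+1$ is tame,
and it is Corson by Proposition~\ref{embed}.
\end{proof}

Since $\omega_1+1$ has uncountable tightness, we also recover \cite[Corollary 4.4]{K}.

\begin{wn}
Every countably tight member of \RC\ is Corson compact.
\end{wn}

\begin{rem}\label{gap}
In the arXiv version of \cite{K}, with $X=f[Y]$ and $Y$ the limit of its retracts
$Y_\al$, a copy of $\omega_1+1$ is produced when $\kappa$ is regular uncountable and
$X\ne\bigcup_{\al<\kappa}f[Y_\al]$. In the remaining case it is argued that $X$ is
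Corson as soon as all the spaces $f[Y_\al]$ are. This case needs more care. Let
$Y=(\omega_1+1)\oplus\{*\}$ and $Y_\al=[0,\al]\cup\{*\}$ for $\al<\omega_1$, with the
retractions $\xi\mapsto\min\{\xi,\al\}$ fixing $*$. Let $f\colon Y\to\omega_1+1$ extend
the identity by $f(*)=\omega_1$. The spaces $f[Y_\al]$ are metrizable and cover
$\omega_1+1$, which is not Corson. What is needed is that the values $fr_\al(y)$ return
to $f(y)$ for \emph{every} point $y$. Lemma~\ref{ordinal} provides this, and
\eqref{one} is where it is used.
\end{rem}

\end{document}
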